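\documentclass{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Almost reducibility of ultradifferentiable quasiperiodic $SL(2,\R)$-cocycles beyond the Brjuno-R\"ussmann condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} We prove that ultradifferentiable quasiperiodic cocycles near a constant are almost reducible under an arithmetic condition weaker than the adapted Brjuno-R\"ussmann condition, for any number of frequencies. The new condition is necessary and sufficient in all non-analytic Gevrey classes and, from three frequencies on, in some quasi-analytic classes. For analytic cocycles with at least three frequencies, we show that an arithmetic condition is unavoidable, and that subexponential small divisors do not suffice for quantitative almost reducibility.

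\section{Introduction}

\subsection{Presentation of the results}

Fix $d\geq2$ and a rationally independent $\omega\in\R^d$. Put $\T^d=\R^d/2\pi\Z^d$ and $2\T^d=\R^d/4\pi\Z^d$. We identify a continuous map $G:\T^d\to sl(2,\R)$ with the cocycle defined by
\[ \frac{d}{dt}X^t(\theta)=G(\theta+t\omega)X^t(\theta),\qquad X^0(\theta)=I. \]
A continuous map $B:2\T^d\to SL(2,\R)$ \emph{conjugates $G$ to $G'$} if $\partial_\omega B=GB-BG'$. We call $G$ \emph{reducible} if it is conjugate to a constant, and \emph{almost reducible} if some sequence of conjugates of $G$ converges uniformly to a constant. Our positive result gives much more than this, and Theorem \ref{thm:nuh} rules out even this weak property.

\bigskip
\textbf{Ultra-differentiability:} A \emph{weight} is a nondecreasing subadditive function $w:[0,\infty)\to[0,\infty)$ with $w(0)=0$. Writing $|k|=\sum|k_i|$, it defines a Banach algebra norm
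\[ |F|_w=\sum_k\|\hat F(k)\|e^{w(|k|)}, \]
where $k\in\Z^d$ on $\T^d$ and $k\in\frac12\Z^d$ on $2\T^d$. We fix an unbounded weight $\Lambda$, abbreviate $|\cdot|_{r\Lambda}$ to $|\cdot|_r$, and call $U_r$ the corresponding space. The analytic class corresponds to $\Lambda(t)=t$, and the non-analytic Gevrey classes to $\Lambda(t)=t^\sigma$, $0<\sigma<1$.

\bigskip
\textbf{Non-resonance condition on the frequency:} Write $\omega_k=\langle k,\omega\rangle$ and, for $t\geq1$,
\[ \Psi(t)=\max\Big(1,\max_{0<|k|\leq t}|\omega_k|^{-1}\Big). \]
Chatal and Chavaudret \cite{CC} obtain almost reducibility, for differentiable $\Lambda$, under the $\Lambda$-Brjuno-R\"ussmann condition
\begin{equation}\label{BR}\tag{BR}
\int_1^\infty\frac{\Lambda'(t)\log\Psi(t)}{\Lambda(t)^2}\,dt<\infty .
\end{equation}
We use instead the two quantities
\[ \beta=\limsup_{t\to\infty}\frac{\log\Psi(t)}{\Lambda(t)},\qquad
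\beta^*=\limsup_{t\to\infty}\frac{t}{\Lambda(t)}\int_t^\infty\frac{\log\Psi(u)}{u^2}\,du\ \geq\beta . \]
The equality $\beta=0$ is the $\Lambda$-R\"ussmann condition, which governs the scalar equation $\partial_\omega g=f$. By Lemma \ref{lem:arith}, \eqref{BR} implies $\beta^*=0$. By the same lemma, $\beta^*\leq C(d,\Lambda)\beta$ as soon as
\begin{equation}\label{H}\tag{H}
\limsup_{t\to\infty}\frac{\Lambda(t^2)}{t\Lambda(t)}<1 .
\end{equation}
Condition \eqref{H} holds for $t^\sigma$ with $\sigma<1$. It also holds for $t/\log^a(e^a+t)$ with $a>0$, which is quasi-analytic when $a\leq1$. For example, let $\Lambda(t)=t^\sigma$ and $\omega=(1,\alpha)$, where the denominators of the convergents of $\alpha$ satisfy $\log q_{n+1}\sim q_n^\sigma/n$. Then $\beta^*=0$ while \eqref{BR} fails.

Our main result only requires $\beta^*$ to be small compared with the regularity parameter.

\begin{theorem}\label{thm:main}
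Let $0<\zeta\leq\frac1{100}$, $A_0\in sl(2,\R)$, and let $0<r<r_0$ satisfy
\[ r_0-r>1000\,\beta^*/\zeta . \]
Let $\e_0>0$ be small enough in terms of $\|A_0\|,\omega,\Lambda,r_0,r,\zeta$, and let $F_0\in U_{r_0}(\T^d,sl(2,\R))$ with $|F_0|_{r_0}\leq\e_0$. Then for every $0<\e\leq\e_0$ there are
\begin{itemize}
\item $Z_\e\in U_r(\T^d,SL(2,\R))$ and $\bar A_\e,\bar F_\e\in U_r(\T^d,sl(2,\R))$,
\item $A_\e\in sl(2,\R)$ and a trigonometric polynomial $\psi_\e:2\T^d\to SL(2,\R)$,
\end{itemize}
such that
\begin{enumerate}
\item $Z_\e$ conjugates $A_0+F_0$ to $\bar A_\e+\bar F_\e$, and $\psi_\e$ conjugates $\bar A_\e$ to $A_\e$;
\item $|\bar F_\e|_r\leq\e$, $|Z_\e^{\pm1}-I|_r\leq\e_0^{9/10}$ and $\|A_\e\|\leq4(\|A_0\|+1)$;
\item $|\psi_\e^{\pm1}|_0\leq\e^{-\zeta}$ and $|\psi_\e^{\pm1}|_r\leq\e^{-\zeta-6r/(r_0-r)}$;
\item if $\beta=0$, then $|\psi_\e^{\pm1}|_r\leq\e^{-\zeta}$ along a sequence $\e\to0$.
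\end{enumerate}
Furthermore, $A_0+F_0$ is reducible by a conjugacy in $U_r$, or else $\|A_\e\|\leq\e^{\zeta/20}$ along a sequence $\e\to0$.
\end{theorem}

The map $Z_\e\psi_\e$ conjugates $A_0+F_0$ to $A_\e+\psi_\e^{-1}\bar F_\e\psi_\e$, so $A_0+F_0$ is almost reducible. The convergence takes place in $U_r$ if $\beta=0$ or if $r\leq r_0/20$. The next statement is a converse, valid for each individual frequency.

\begin{theorem}\label{thm:nuh}
Suppose that $\Lambda(t)=O(t^\sigma)$ at infinity, with $0<\sigma<d-1$; if $d\geq3$, one can always take $\sigma=1$. Let
\[ 0<r<\Big(1-\frac{\sigma}{d-1}\Big)\beta . \]
Then every $A_0\in sl(2,\R)$ with $\det A_0\geq0$ is a limit in $U_r$ of trigonometric polynomials which have a positive Lyapunov exponent and are not uniformly hyperbolic. These cocycles are not almost reducible.
\end{theorem}

The two theorems and Lemma \ref{lem:arith} give at once the exact arithmetic condition.

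\begin{corollary}\label{cor:iff}
Assume \eqref{H}; if $d=2$, assume also that $\Lambda(t)=O(t^\sigma)$ for some $\sigma<1$. Consider the property that every constant has a neighbourhood in $U_{r_0}$ made of almost reducible cocycles. It holds for all $r_0>0$ if and only if $\beta=0$. It holds for some $r_0>0$ if and only if $\beta<\infty$.
\end{corollary}

In the analytic class, $\beta^*<\infty$ is the usual Brjuno condition. There, $\beta^*$ cannot be replaced by $\beta$ in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:an}
Let $d\geq3$ and $\Lambda(t)=t$. There is a rationally independent $\omega$ with $\beta=0$ such that, for every $r_0>0$, the matrix $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ is a limit in $U_{r_0}$ of cocycles $G$ which do not have the following property.
\begin{itemize}
\item[\rm(Q)] For all small $\e>0$, some $B$ with $\sup\|B^{\pm1}\|\leq\e^{-1/80}$ conjugates $G$ to $A+F$, where $\sup\|F\|\leq\e$ and $A$ is a constant bounded independently of $\e$.
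\end{itemize}
In particular these cocycles are not reducible, and they violate the conclusion of Theorem \ref{thm:main} for every $r$ and $\zeta$.
\end{theorem}

\subsection{Discussion}

For analytic cocycles with Diophantine frequencies, local almost reducibility goes back to Eliasson \cite{E}. Chavaudret \cite{Ch} obtained it with a fixed regularity parameter, in analytic and Gevrey classes. The closest result to Theorem \ref{thm:main} is that of \cite{CC}, whose formulation we follow, up to normalizations and the values of the exponents. Wang and You \cite{WY} recently treated one-frequency discrete cocycles with non-monotone Fourier lengths $\ell$, which we do not consider. They require divisors larger than $\gamma e^{-\tau\ell(n)^\rho}$ with $\rho<1$, and for $\ell=\Lambda(|\cdot|)$ this is stronger than \eqref{BR}.

Under \eqref{BR} and a condition on the rotation number, reducibility is due to Chavaudret and Marmi \cite{CM} in the analytic class, and to Bounemoura, Chavaudret and Liang \cite{BCL} in general. The latter show that $\beta=0$ is necessary for reducibility, by means of $so(2,\R)$-valued examples (which are almost reducible), and leave open whether \eqref{BR} is necessary. Corollary \ref{cor:red} closes this gap under \eqref{H}. For vector fields on the torus in non-analytic Gevrey classes, the corresponding gap was closed by Bounemoura \cite{Bo} through analytic approximation. He conjectured that the condition for the linear problem suffices for nonlinear problems in reasonable non-quasi-analytic classes. Our method is different and also reaches quasi-analytic classes.

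Hou and You \cite{HY} showed that analytic cocycles with $d=2$ need no arithmetic condition; see \cite{CGYZ} for ultradifferentiable results under an assumption on the rotation number. Whether the same is true for $d>2$ is recorded as open in \cite{CC}, and Theorem \ref{thm:nuh} shows that it is not. Bourgain \cite{Bg} had shown that non-perturbative results do not extend to more frequencies, with examples whose frequency depends on the size of the potential. To our recollection, Avila and Krikorian announced counterexamples to non-perturbative results outside the analytic class. In Theorem \ref{thm:nuh} the frequency is any given vector with $\beta>0$.

We do not determine the critical value of $r_0/\beta$. Nor do we decide whether the cocycles of Theorem \ref{thm:an} are almost reducible without bounds on the conjugacies.

\subsection{Comments on the proof}

Theorem \ref{thm:main} is proved by a KAM iteration, with resonances removed as in \cite{MP,E}. At each step, the Fourier modes beyond some order $M$ have to be damped by a factor $e^{-s}$. This is usually done by subtracting $s\Lambda(t)/\Lambda(M)$ from the weight, and the sum of these losses leads to \eqref{BR}. We subtract only $s\min(1,t/M)$. To keep all the weights subadditive, we include all future losses in the initial weight. Their sum is controlled by $\beta^*\Lambda$.

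The rotations which remove resonances must not cause any further loss, so we never apply them to the perturbation. Estimates in the unrotated frame already appear in \cite{Ch,CC}; here that frame is kept throughout. One step reads
\[ N(m_j,A_j)+F_j\ \xrightarrow[\text{Lemma \ref{lem:res}}]{P_j}\ N(m_{j+1},\tilde A_j)+\tilde F_j\ \xrightarrow[\text{Lemma \ref{lem:coh}}]{e^{Y_j}}\ N(m_{j+1},A_{j+1})+F_{j+1}, \]
where $N(m,A)$ is an explicit reducible cocycle.

For Theorem \ref{thm:nuh}, one small divisor amplifies a tiny perturbation until the return map is close to a supercritical almost Mathieu cocycle. Its exponent is bounded below by complexifying the phase, following \cite{He,SS,A}. Theorem \ref{thm:an} rests on a series with positive terms, in which the effects of successive small divisors add up. Positivity plays a similar role for the semistandard map \cite{D}.

\section{Notations}

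We write $e_k(\theta)=e^{i\langle k,\theta\rangle}$. Subadditivity gives
\begin{equation}\label{sub}
\Lambda(u)/u\leq2\Lambda(t)/t\qquad(0<t\leq u).
\end{equation}
By Dirichlet's principle, for each $t\geq1$ there is $k\in\Z^d$ with $0<|k|\leq t$ and $|\omega_k|\leq C_\omega t^{1-d}$.

Up to the end of Section \ref{sec:ar}, a fixed complex change of basis identifies $SL(2,\R)$ with $SU(1,1)$. The norm $\|\cdot\|$ is the sum of the moduli of the entries in that basis. Let $J=\diag(i,-i)$ and, for $m\in\Z^d$, $R_m(\theta)=\exp(\frac12\langle m,\theta\rangle J)$. For a matrix $f$ put $f^{[m]}=R_mfR_m^{-1}$. Thus for $A\in su(1,1)$,
\[ A=\begin{pmatrix}ia&b\\\bar b&-ia\end{pmatrix},\qquad A^{[m]}=\begin{pmatrix}ia&be_m\\\bar be_{-m}&-ia\end{pmatrix}\qquad(a\in\R,\ b\in\mathbb C). \]
The eigenvalues $\pm\lambda(A)$ satisfy $\lambda(A)^2=|b|^2-a^2$, hence
\begin{equation}\label{normA}
\|A\|\leq2|\im\lambda(A)|+4|b| .
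\end{equation}
The map $R_m$ conjugates
\[ N(m,A):=A^{[m]}+\tfrac12\omega_mJ \]
to $A$. For a weight $w$ we set
\[ h_w(m,A)=\max\big(|a+\tfrac12\omega_m|,\,|\tfrac12\omega_m|\big)+|b|e^{w(|m|)} ,\]
so that $\|A\|\leq|A^{[m]}|_w\leq4h_w(m,A)$.

\section{Comparison of the arithmetic conditions}

\begin{lemma}\label{lem:arith}
Condition \eqref{BR} implies $\beta^*=0$. Condition \eqref{H} implies $\beta^*\leq C(d,\Lambda)\beta$.
\end{lemma}

\begin{proof}
Let $\mu$ be the measure on $[1,\infty)$ with $\mu([1,t])=\log\Psi(t)$. By Fubini's theorem, \eqref{BR} says that $\int d\mu/\Lambda<\infty$, and
\[ \frac t{\Lambda(t)}\int_t^\infty\frac{\log\Psi(u)}{u^2}du=\int\frac{\min(1,t/u)}{\Lambda(t)}\,d\mu(u). \]
The last integrand tends to $0$ as $t\to\infty$, and it is at most $2/\Lambda(u)$ by \eqref{sub}. Dominated convergence gives the first claim.

For the second, let $\beta<\beta'<\infty$ and let $t$ be large. Put $u_0=t$, and let $u_{i+1}$ be the least $u$ with $\Psi(u)>d\,t^{2d}\Psi(u_i)$. We claim that $u_d>t^2$. Otherwise there are $k_0,\dots,k_d\in\Z^d$ with $|k_i|\leq t^2$ and $|\omega_{k_i}|=1/\Psi(u_i)$. By Cramer's rule they satisfy a nontrivial integer relation $\sum c_ik_i=0$ with $|c_i|\leq t^{2d}$. For the first $i$ with $c_i\neq0$, this gives the contradiction
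\[ |\omega_{k_i}|\leq t^{2d}\sum_{l>i}|\omega_{k_l}|<|\omega_{k_i}| . \]

By Dirichlet's principle, $\log(d\,t^{2d})\leq C_d\log\Psi(t)$. Hence $\log\Psi\leq(1+C_d)\beta'\Lambda(u_i)$ on $[u_i,u_{i+1})$, and
\[ \int_t^{t^2}\frac{\log\Psi(u)}{u^2}du\leq(1+C_d)\beta'\sum_{i<d}\frac{\Lambda(u_i)}{u_i}\leq2d(1+C_d)\beta'\frac{\Lambda(t)}t . \]
Apply this to $t,t^2,t^4,\dots$ By \eqref{H} the right-hand sides decrease geometrically, and summing them proves the lemma.
\end{proof}

\section{Choice of parameters}

Let the data be as in Theorem \ref{thm:main}. Up to the end of Section \ref{sec:ar}, $C$ denotes constants depending only on $H:=\|A_0\|+1$. Set
\[ \nu=\frac\zeta{20},\qquad r_1=\frac{r+r_0}2,\qquad s_j=\Big(\frac32\Big)^j|\log\e_0|,\qquad\e_j=e^{-s_j},\qquad\eta_j=\e_j^\nu, \]
\[ M_j=\tfrac12\min\{|k|:k\in\Z^d\setminus\{0\},\ |\omega_k|<4\eta_j\},\qquad
w_j(t)=r_1\Lambda(t)+\sum_{i\geq j}s_i\min\Big(1,\frac t{M_i}\Big). \]
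The sequence $M_j$ is nondecreasing, and $M_0\to\infty$ as $\e_0\to0$. We take $\e_0$ so small that $2\sum\eta_j\leq1$. We also use its smallness to absorb constants into fixed positive powers of $\e_j$.

\begin{lemma}\label{lem:w}
For small $\e_0$, each $w_j$ is a weight and $r_1\Lambda\leq w_{j+1}\leq w_j\leq r_0\Lambda$. Moreover $w_j-w_{j+1}=s_j$ on $[M_j,\infty)$.
\end{lemma}

\begin{proof}
A convergent sum of weights is a weight, so only $w_0\leq r_0\Lambda$ needs proof. Choose $\beta'>\beta^*$ with $24\beta'/\nu\leq r_0-r_1$. We have $\log\Psi(2M_i)\geq\nu s_i-\log4\geq\nu s_i/2$ and $s_0+\dots+s_i\leq3s_i$. Therefore
\[ \sum_{i:\,2M_i\leq u}s_i\leq\frac6\nu\log\Psi(u), \]
and this sum is empty for $u<2M_0$. Let $t>0$ and $t'=\max(t,2M_0)$. Since $\min(1,t/M)\leq2t\int_{\max(t,2M)}^\infty u^{-2}du$, we get for large $M_0$
\[ \sum_{i\geq0}s_i\min\Big(1,\frac t{M_i}\Big)\leq\frac{12t}\nu\int_{t'}^\infty\frac{\log\Psi(u)}{u^2}du\leq\frac{12\beta'}\nu\,\frac{t\Lambda(t')}{t'}\leq\frac{24\beta'}\nu\Lambda(t).\qedhere \]
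\end{proof}

\section{Elimination of resonances}

\begin{lemma}\label{lem:res}
Let $\eta,M>0$ be such that $|\omega_k|\geq4\eta$ for $0<|k|<2M$. Let $|m|\leq M$ and $A\in su(1,1)$, with entries $a,b$ as above. There are $m'\in\Z^d$ with $|m'|\leq M$, $\tilde A\in su(1,1)$, and a trigonometric polynomial $P:\T^d\to SU(1,1)$ homotopic to $I$, which conjugates $N(m,A)$ to $N(m',\tilde A)$, such that:
\begin{enumerate}
\item if $|\im\lambda(A)|\leq\eta$, then $(P,m',\tilde A)=(I,m,A)$; otherwise $\tilde A$ is diagonal;
\item for every weight $w$, $h_w(m',\tilde A)\leq h_w(m,A)+\eta$ and $|P^{\pm1}-I|_w\leq2\eta^{-1}|b|e^{w(|m|)}$;
\item $|\omega_k|\geq\eta$ and $|i\omega_k\pm2\lambda(\tilde A)|\geq\eta$ for $0<|k|<M+|m'|$;
\item if $m'\neq0$, then $|\im\lambda(\tilde A)|\leq\eta$ and $|\omega_{m'-m}|\leq2\eta+\|A\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\im\lambda(A)|\leq\eta$, we change nothing. Property 3 then follows from $|\omega_k|\geq4\eta$, and the others are clear.

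Otherwise $\mu=\operatorname{sgn}(a)\sqrt{a^2-|b|^2}$ is real and $|\mu|>\eta$. Put
\[ c=\sqrt{\tfrac12(1+a/\mu)},\qquad s=\frac{ib}{2c\mu},\qquad S=\begin{pmatrix}c&s\\\bar s&c\end{pmatrix}. \]
Then $c^2-|s|^2=1$ and $A=S(\mu J)S^{-1}$. Since $0\leq c-1\leq|s|\leq|b|/2\eta$, the map $P=S^{[m]}$ satisfies the bound in Property 2. Shrinking $s$ to $0$ gives a homotopy to $I$. The map $P=R_mSR_m^{-1}$ conjugates $N(m,A)$ to $N(m,\mu J)=\alpha J$, where $\alpha=\mu+\frac12\omega_m$. As $\alpha$ lies between $\frac12\omega_m$ and $a+\frac12\omega_m$, we have $|\alpha|\leq h_w(m,A)$.

Suppose that $|\alpha-\frac12\omega_{m'}|\leq\eta$ for some $m'$ with $|m'|\leq M$. Take this $m'$ and $\tilde A=(\alpha-\frac12\omega_{m'})J$. Property 3 holds as in the first case, and Property 4 holds because $2|\mu|\leq\|A\|$. If there is no such vector, take $m'=0$ and $\tilde A=\alpha J$; then $|\omega_k\pm2\alpha|>2\eta$ for $|k|\leq M$. In both cases $N(m',\tilde A)=\alpha J$ and $h_w(m',\tilde A)\leq|\alpha|+\eta$.
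\end{proof}

\section{Cohomological equation}

Given $m$ and $F:\T^d\to su(1,1)$, let $f_k\in sl(2,\mathbb C)$, $k\in\Z^d$, be the Fourier coefficients of $R_m^{-1}FR_m$. In each entry, conjugation by $R_m$ only shifts the frequencies. By our choice of matrix norm,
\begin{equation}\label{split}
F=\sum_ke_kf_k^{[m]},\qquad|F|_w=\sum_k|e_kf_k^{[m]}|_w .
\end{equation}
Given $M>0$, write $F=f_0^{[m]}+F^<+F^>$, where $F^<$ collects the terms with $0<|k|<M+|m|$. The frequencies of $e_kf_k^{[m]}$ are among $k$ and $k\pm m$, so all frequencies of $F^>$ have length at least $M$.

\begin{lemma}\label{lem:coh}
Let $0<\eta\leq1$ and $h_w(m,A)\leq H$. Assume that $|\omega_k|\geq\eta$ and $|i\omega_k\pm2\lambda(A)|\geq\eta$ for $0<|k|<M+|m|$. Then there is a trigonometric polynomial $Y:\T^d\to su(1,1)$ with
\[ \partial_\omega Y-[N(m,A),Y]=F^<,\qquad|Y|_w\leq C\eta^{-3}|F|_w . \]
\end{lemma}

\begin{proof}
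For $Y=\sum_{0<|k|<M+|m|}e_ky_k^{[m]}$, the equation reads $(x-\ad_A)y_k=f_k$ with $x=i\omega_k$. Let $\lambda=\lambda(A)$. Since $\ad_A^3=4\lambda^2\ad_A$, the solution is
\[ y_k=\frac{f_k}x+\frac{\ad_Af_k}{x^2-4\lambda^2}+\frac{\ad_A^2f_k}{x(x^2-4\lambda^2)} . \]
For every matrix $f$ we have $|e_k(\ad_Af)^{[m]}|_w=|[A^{[m]},e_kf^{[m]}]|_w\leq8H|e_kf^{[m]}|_w$. The estimate now follows from \eqref{split}. The antilinear involution of $sl(2,\mathbb C)$ fixing $su(1,1)$ commutes with $\ad_A$ and exchanges $f_k$ and $f_{-k}$. It therefore exchanges $y_k$ and $y_{-k}$, so $Y$ takes values in $su(1,1)$.
\end{proof}

\section{Inductive step}

We construct $m_j\in\Z^d$, $A_j\in su(1,1)$ and $F_j:\T^d\to su(1,1)$ with
\begin{equation}\label{Ij}\tag{$I_j$}
|m_j|\leq M_j,\qquad h_{w_j}(m_j,A_j)\leq\|A_0\|+2\sum_{i<j}\eta_i,\qquad|F_j|_{w_j}\leq\e_j .
\end{equation}
We write $N_j=N(m_j,A_j)$, and $b_j$ for the upper right entry of $A_j$. By Lemma \ref{lem:w}, $(I_0)$ holds with $m_0=0$.

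\begin{lemma}\label{lem:step}
Assume \eqref{Ij}, and let $(P_j,m_{j+1},\tilde A_j)$ be given by Lemma \ref{lem:res} applied to $(m_j,A_j)$ with $\eta=\eta_j$, $M=M_j$. There are $Y_j,A_{j+1},F_{j+1}$ such that $(I_{j+1})$ holds, $P_je^{Y_j}$ conjugates $N_j+F_j$ to $N_{j+1}+F_{j+1}$, and
\begin{equation}\label{step}
|P_j^{\pm1}|_{w_j}\leq C\eta_j^{-1},\qquad|Y_j|_{w_j}\leq C\e_j^{1-5\nu},\qquad|(A_{j+1}-\tilde A_j)^{[m_{j+1}]}|_{w_j}\leq C\e_j^{1-2\nu}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $P_j$ is in Lemma \ref{lem:res}. Put $m=m_{j+1}$, $N=N(m,\tilde A_j)$ and $F=\tilde F_j=P_j^{-1}F_jP_j$. Then $P_j$ conjugates $N_j+F_j$ to $N+F$, and $|F|_{w_j}\leq C\e_j^{1-2\nu}$. Lemma \ref{lem:coh} provides $Y=Y_j$. With $A_{j+1}=\tilde A_j+f_0$, we obtain \eqref{step}. Since $C\e_j^{1-2\nu}\leq\eta_j$, the first two conditions of $(I_{j+1})$ follow.

The operator $\mathcal D=\partial_\omega-\ad_N$ is a derivation and $\mathcal DY=F^<$. Hence $e^Y$ conjugates $N+F$ to
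\[ N+e^{-Y}Fe^Y-e^{-Y}\mathcal D(e^Y)=N+e^{-Y}Fe^Y-\int_0^1e^{-tY}F^<e^{tY}dt . \]
As $N_{j+1}=N+f_0^{[m]}$, this equals $N_{j+1}+F_{j+1}$ with
\[ F_{j+1}=F^>+(e^{-Y}Fe^Y-F)-\int_0^1(e^{-tY}F^<e^{tY}-F^<)\,dt . \]
Lemma \ref{lem:w} gives $|F^>|_{w_{j+1}}=\e_j|F^>|_{w_j}$. Therefore
\[ |F_{j+1}|_{w_{j+1}}\leq(\e_j+C|Y|_{w_j})|F|_{w_j}\leq C\e_j^{2-7\nu}\leq\e_{j+1}.\qedhere \]
\end{proof}

\section{Almost reducibility}\label{sec:ar}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Iterate Lemma \ref{lem:step}, and define $\Phi_0=Z_0=I$,
\[ \Phi_{j+1}=\Phi_jP_j,\qquad Z_{j+1}=Z_j\exp(\Phi_{j+1}Y_j\Phi_{j+1}^{-1}). \]
Then $Z_j\Phi_j=P_0e^{Y_0}\cdots P_{j-1}e^{Y_{j-1}}$ conjugates $A_0+F_0$ to $N_j+F_j$. Since $C\eta_i^{-1}\leq\eta_i^{-2}$ and $\sum_{i<j}s_i\leq2s_j$,
\[ |\Phi_j^{\pm1}|_{r_1}\leq\e_j^{-4\nu},\qquad|\Phi_{j+1}Y_j\Phi_{j+1}^{-1}|_{r_1}\leq C\e_j^{1-17\nu}. \]
So $Z_j$ converges in $U_{r_1}$ to some $Z_\infty$, and $|Z_j^{\pm1}-I|_{r_1}\leq\e_0^{9/10}$.

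\medskip
\textbf{Properties 1 to 3.} Call $j$ \emph{short} if $(r_1-r)\Lambda(|m_j|)\leq s_j$, and \emph{long} otherwise. Put $x_j=|b_j|e^{r\Lambda(|m_j|)}$. Since $|b_j|e^{r_1\Lambda(|m_j|)}\leq H$,
\begin{equation}\label{long}
x_j\leq H\e_j\quad\text{if $j$ is long.}
\end{equation}
Given $\e\leq\e_0$, let $j$ be the least index with $\e_j\leq\e^2$; then $\e_j>\e^3$. Every $j\geq2$ is obtained in this way, from $\e=\e_j^{1/2}$. Take $Z_\e=Z_j$.
\begin{itemize}
\item If $j$ is short, put $O=0$, $\psi_\e=\Phi_jR_{m_j}$ and $A_\e=A_j$.
\item If $j$ is long, let $O$ be the off-diagonal part of $N_j$, and put $\psi_\e=\Phi_j$ and $A_\e=N_j-O$, which is constant.
\end{itemize}
In both cases Property 1 holds with
\[ \bar A_\e=(\partial_\omega\Phi_j)\Phi_j^{-1}+\Phi_j(N_j-O)\Phi_j^{-1},\qquad\bar F_\e=\Phi_j(F_j+O)\Phi_j^{-1}. \]
By \eqref{long}, $|\bar F_\e|_r\leq C\e_j^{1-8\nu}\leq\e$. Also $\|A_\e\|\leq4H$, so Property 2 holds. Property 3 follows from $|\Phi_j^{\pm1}|_r\leq\e^{-12\nu}$, from $|R_m^{\pm1}|_0=2$, and from the bound for short $j$
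\[ |R_{m_j}^{\pm1}|_r\leq2e^{r\Lambda(|m_j|)}\leq2\e^{-6r/(r_0-r)} . \]

\medskip
\textbf{Property 4.} If $j\geq2$ is long, or if $r\Lambda(|m_j|)\leq\nu s_j$, then for $\e=\e_j^{1/2}$ we get $|\psi_\e^{\pm1}|_r\leq2\e^{-10\nu}\leq\e^{-\zeta}$. Suppose that only finitely many $j$ are of this kind. Then for all large $j$,
\[ \nu s_j/r<\Lambda(|m_j|)\leq s_j/(r_1-r). \]
In particular $m_j\neq0$, and the off-diagonal entries of $\tilde A_{j-1}$ have modulus at most $He^{-r\Lambda(|m_j|)}\leq H\eta_j$. Lemma \ref{lem:res}(4), \eqref{normA} and \eqref{step} give $\|A_j\|\leq C\eta_{j-1}$. By Lemma \ref{lem:res}(4) again, $k_j=m_{j+1}-m_j$ satisfies
\[ |\omega_{k_j}|\leq Ce^{-2\nu s_j/3},\qquad\Lambda(|k_j|)\leq3s_j/(r_1-r). \]
Since $|m_j|\to\infty$, infinitely many $k_j$ are nonzero. Their lengths tend to infinity, and therefore $\beta>0$.

\medskip
\textbf{The alternative.} Consider the statement
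\begin{equation}\label{small}
\text{there are infinitely many short $j$ with }\|A_j\|\leq\e_j^{\nu/2}.
\end{equation}
If it holds, then $\|A_\e\|\leq\e^\nu$ for the corresponding $\e=\e_j^{1/2}$. We assume that it fails and prove reducibility. Let $D$ be the set of $j$ with $|\im\lambda(A_j)|>\eta_j$.

If $D$ is finite, then $m_j=m$ and $\Phi_j=\Phi$ for large $j$, and $A_j$ converges by \eqref{step}. Passing to the limit in the conjugacy equation, $Z_\infty\Phi R_m$ conjugates $A_0+F_0$ to $\lim A_j$.

If $D$ is infinite, we show by induction, starting after a large element of $D$, that $x_j\leq\e_j^{1/2}$. If $j\in D$, then $\tilde A_j$ is diagonal and $x_{j+1}\leq C\e_j^{1-2\nu}\leq\e_{j+1}^{1/2}$. If $j\notin D$ and $x_j\leq\e_j^{1/2}$, then $\|A_j\|\leq6\eta_j$ by \eqref{normA}. As \eqref{small} fails, $j$ is long, and $x_{j+1}\leq H\e_j+C\e_j^{1-2\nu}\leq\e_{j+1}^{1/2}$ by \eqref{long}.

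Lemma \ref{lem:res}(2) now gives $|P_j^{\pm1}-I|_r\leq2\e_j^{1/2-\nu}$, so $\Phi_j$ converges in $U_r$ to some $\Phi_\infty$. The off-diagonal part of $N_j$ tends to $0$, and its diagonal part is a bounded constant. Passing to the limit along a subsequence, $Z_\infty\Phi_\infty$ conjugates $A_0+F_0$ to a constant.
\end{proof}

We recall some properties of the fibered rotation number $\rho(G)$, normalized by $\rho(aJ)=a$; see \cite{JM,He,E}. It is continuous in $G$ for the uniform norm, and $|\rho(G)|\leq C\sup\|G\|$. Conjugation by $BR_m$, with $B$ homotopic to $I$, subtracts $\frac12\omega_m$ from it. If $G$ is uniformly hyperbolic, then $2\rho(G)=\omega_k$ for some $k\in\Z^d$.

\begin{corollary}[Density and reducibility]\label{cor:red}
Under the assumptions of Theorem \ref{thm:main}, $A_0+F_0$ is a limit in $U_r$ of reducible cocycles. It is itself reducible by a conjugacy in $U_r$ if, for some $0<\gamma<\zeta(r_0-r)/80$,
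\[ \inf_{k\in\Z^d}e^{\gamma\Lambda(|k|)}\,|2\rho(A_0+F_0)-\omega_k|>0 . \]
\end{corollary}

\begin{proof}
The cocycle $A_0+F_0-Z_\e\bar F_\e Z_\e^{-1}$ is conjugate to $A_\e$ and lies within $9\e$ of $A_0+F_0$. For the indices in \eqref{small}, we have $|2\rho(A_0+F_0)-\omega_{m_j}|\leq Ce^{-\nu s_j/2}$ and $\Lambda(|m_j|)\leq2s_j/(r_0-r)$. The hypothesis allows this for finitely many $j$ only, so \eqref{small} fails.
\end{proof}

\section{Necessity of the R\"ussmann condition}

From now on matrices are written in the real basis. The Lyapunov exponent $L(G)$ is invariant under conjugation and upper semicontinuous for the uniform norm. Uniform hyperbolicity is invariant under conjugation and is an open property.

\begin{proof}[Proof of Theorem \ref{thm:nuh}]
Suppose that $L(G)>0$ and that conjugates $G_n$ of $G$ converge uniformly to a constant $A$. Then $L(A)\geq L(G)>0$, so $A$ is hyperbolic. Hence $G_n$, for large $n$, and $G$ are uniformly hyperbolic. This proves the last assertion.

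It suffices to treat $A_0=0$. Indeed, the numbers $\omega_m$ are dense in $\R$, so every $A_0$ with $\det A_0\geq0$ is a limit of matrices $A'=\frac12\omega_mSJS^{-1}$ with $S\in SL(2,\R)$. The fixed map $B=SR_m$ conjugates $A'+BFB^{-1}$ to $F$, so examples near $0$ give examples near $A'$.

\medskip
\textbf{Construction.} Choose $\beta'<\beta$ and $\frac\sigma{d-1}<\tau<1$ with $r<(1-\tau)\beta'$. Taking vectors which realize $\Psi$, we find primitive $q\in\Z^d$ with $\delta:=\omega_q>0$ arbitrarily small and $\delta\leq e^{-\beta'\Lambda(|q|)}$. Dirichlet's principle gives $p\neq0$ with $|\omega_p|<\delta$ and $|p|\leq C\delta^{-1/(d-1)}$, where $C$ now denotes constants independent of $q$. As $q$ is primitive, $p$ is not parallel to $q$. So $\alpha=\omega_p/\delta\in(-1,1)$ is irrational. For $|E|\leq30$ put
\[ T=\delta^{-\tau},\qquad I_T=\int_0^{2\pi}e^{T\cos\phi}d\phi\geq e^{T/2},\qquad W(x)=E-20\cos x, \]
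\[ F_E(\theta)=\delta\begin{pmatrix}-\frac T2\sin\phi&1/I_T\\W(x)/I_T&\frac T2\sin\phi\end{pmatrix},\qquad\phi=\langle q,\theta\rangle,\quad x=\langle p,\theta\rangle . \]
Uniformly in $E$, as $\delta\to0$,
\[ |F_E|_r\leq C\delta^{1-\tau-r/\beta'}+C\exp\big(-\tfrac12\delta^{-\tau}+C\delta^{-\sigma/(d-1)}\big)\longrightarrow0 . \]
The map $\diag(e^{\frac T2\cos\phi},e^{-\frac T2\cos\phi})$ conjugates $F_E$ to
\[ G_E=\delta\begin{pmatrix}0&v(\phi-\pi)\\v(\phi)W(x)&0\end{pmatrix},\qquad v(\phi)=e^{T\cos\phi}/I_T . \]

\textbf{Positivity of the exponent.} The map $\theta\mapsto(\phi,x)$ sends the Haar measure of $\T^d$ to that of $\T^2$. Let $\Pi(x)$ be the transfer matrix of $G_E$ along the orbit segment $(\phi,x+\alpha\phi)$, $-\frac\pi2\leq\phi\leq\frac{3\pi}2$. It is entire and $2\pi$-periodic in $x$. Let $\mathcal L(y)$ be the Lyapunov exponent of $\Pi(\cdot+iy)$ over the rotation by $2\pi\alpha$. Then $L(F_E)=\frac\delta{2\pi}\mathcal L(0)$, and $\mathcal L$ is convex by subharmonicity (see \cite{A}).

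Use $\phi$ as time. As $T\to\infty$, the probability density $v$ concentrates at $0$ modulo $2\pi$. Up to errors tending to $0$ in $L^1$, the coefficient matrix is thus $v(\phi)\left(\begin{smallmatrix}0&0\\W(x)&0\end{smallmatrix}\right)$ on $[-\frac\pi2,\frac\pi2]$, and $v(\phi-\pi)\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ on $[\frac\pi2,\frac{3\pi}2]$. Its $L^1$ norm stays bounded. With $S=S^{-1}=\left(\begin{smallmatrix}1&0\\1&-1\end{smallmatrix}\right)$, Gronwall's lemma gives
\[ S\,\Pi(x)S\longrightarrow S\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\W(x)&1\end{pmatrix}S=\begin{pmatrix}2+W(x)&-1\\1&0\end{pmatrix}, \]
uniformly for $|\im x|\leq4$, $|E|\leq30$ and $|\alpha|\leq1$. So for small $\delta$, all entries of $S\Pi S-\diag(W,0)$ have modulus at most $3$.

On $\im x=2$ we have $|W|\geq20\sinh2-30>40$. There $S\Pi S$ preserves the cone $|\xi_2|\leq|\xi_1|$ of $\mathbb C^2$, and in this cone it multiplies $|\xi_1|$ by at least $34$. So $\mathcal L(2)\geq\log34$. On $\im x=4$ we have $|W|\leq20\cosh4+30<580$, so $\mathcal L(4)\leq\log586$. By convexity, for all $|E|\leq30$,
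\[ \mathcal L(0)\geq2\mathcal L(2)-\mathcal L(4)\geq\log(1156/586)>0 . \]

\textbf{Choice of $E$.} For $E=30$, both off-diagonal entries of $G_E$ are positive. The positive quadrant is then invariant and $\rho(G_E)=0$. For $E=-30$ they have opposite signs, so the angular velocity of solutions is bounded away from zero and $\rho(G_E)\neq0$. By continuity, $\rho(G_E)$ takes a value outside the countable set $\{\frac12\omega_k\}$. For such an $E$, the cocycle $F_E$ is not uniformly hyperbolic.
\end{proof}

\section{The analytic class}

This section proves Theorem \ref{thm:an}, so $d\geq3$ and $\Lambda(t)=t$.

\subsection{The frequency}

\begin{lemma}\label{lem:freq}
There are a rationally independent $\omega$ with $\beta=0$, nonzero $q_j,k_j\in\Z^d$ and integers $n_j\geq8$ $(j\geq2)$ such that, with $Q_j=|q_j|$, $\delta_j=|\omega_{q_j}|$ and $\ell_j=\log(1/\delta_j)$,
\[ q_{j+1}=n_jq_j+k_j,\quad Q_{j+1}\geq n_jQ_j,\quad\ell_j\sim\frac{Q_j}j,\quad\log n_j=o(\ell_j),\quad\sum_j\frac{|k_j|+Q_j}{Q_{j+1}}<\infty . \]
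\end{lemma}

\begin{proof}
First let $d=3$. Let $q_0,q_1,q_2$ be the standard basis and, for $j\geq2$,
\[ n_j=8\lceil e^{Q_{j-1}/j}\rceil,\qquad k_j=n_jq_{j-1}+q_{j-2},\qquad q_{j+1}=n_jq_j+k_j . \]
Any three consecutive $q_j$ form a basis of $\Z^3$. Their entries are nonnegative, so $n_jQ_j\leq Q_{j+1}\leq3n_jQ_j$. It follows that
\[ \log n_{j+1}\sim Q_j/j,\qquad\log Q_{j+1}\leq\sum_{i=2}^j\log(3n_i)=o(\log n_{j+1}). \]
The series in the statement converges, since its terms are $O(1/n_{j-1})$.

For any vector $\omega$, the numbers $a_j=\omega_{q_j}$ satisfy $a_{j-2}=a_{j+1}-n_j(a_j+a_{j-1})$. If $|a_j|,|a_{j+1}|\leq\frac14|a_{j-1}|$, this gives
\begin{equation}\label{ratio}
\tfrac12n_j|a_{j-1}|\leq|a_{j-2}|\leq2n_j|a_{j-1}|,
\end{equation}
and the same hypothesis then holds with $j-1$ in place of $j$. So the vector defined by $a_{i-1}=1$, $a_i=a_{i+1}=0$ satisfies \eqref{ratio} for $2\leq j\leq i$. Normalize it, and let $\omega$ be a limit point as $i\to\infty$. Then \eqref{ratio} holds for all $j\geq2$. Hence no $a_j$ vanishes, and $\ell_j\sim\log n_{j+1}$.

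Let $j$ be large and $Q_j\leq|k|<Q_{j+1}$. Write $k=c_0q_{j-1}+c_1q_j+c_2q_{j+1}$. Then $(c_0,c_1)\neq(0,0)$, and $|c_i|\leq Q_{j+1}^3=o(n_{j+1})$ by Cramer's rule. By \eqref{ratio}, the first nonzero term dominates in $\omega_k=c_0a_{j-1}+c_1a_j+c_2a_{j+1}$, and
\[ |\omega_k|\geq\delta_j/2\geq e^{-2|k|/j}. \]
So $\omega$ is rationally independent and $\beta=0$.

If $d>3$, append a vector $\omega'\in\R^{d-3}$. By the Borel-Cantelli lemma, for almost every $\omega'$ there is $c>0$ with $|\omega_k+\langle k',\omega'\rangle|\geq c(|k|+|k'|)^{-d-1}$ whenever $k'\neq0$. Thus $\beta$ remains $0$.
\end{proof}

\subsection{Estimates on the resolvent}

Fix this $\omega$, as well as $R>r_0$ and $\kappa>0$. Let $V=\kappa\sum_{k\neq0}e^{-R|k|}e_k$. Let $E_0$ be the bottom of the spectrum of $-\partial_\omega^2-V$ on $L^2(\T^d)$, with normalized measure. Then $-\sup|V|\leq E_0\leq0$, so the cocycle
\[ G=\begin{pmatrix}0&1\\-V-E_0&0\end{pmatrix} \]
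tends to $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ in $U_{r_0}$ as $\kappa\to0$. We will show that it never satisfies (Q). From now on, constants $c,C>0$ may depend on $G$.

For $\xi\in\R$ let $\HH_\xi=-(\partial_\omega+i\xi)^2-V-E_0$. Multiplication by $e_k$ intertwines $\HH_{\xi+\omega_k}$ and $\HH_\xi$. Since the $\omega_k$ are dense and $\HH_0\geq0$, we have $\HH_\xi\geq0$ for all $\xi$. For $z>0$ let $\Gamma_z^\xi=(\HH_\xi+z)^{-1}$, with matrix $\Gamma_z^\xi(k,l)$ in the basis $(e_k)$. Its norm is at most $1/z$.

Write $\HH_\xi+z=\Delta-V$, where $\Delta$ is diagonal with entries $\Delta(k)=(\omega_k+\xi)^2-E_0+z>0$. The symmetric matrix $\Delta^{-1/2}V\Delta^{-1/2}$ has nonnegative entries, so its norm is the top of its spectrum. This is less than $1$, because $V$ is bounded and $V\leq\Delta-z$. The Neumann series therefore gives a sum over paths with nonnegative terms:
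\begin{equation}\label{paths}
\Gamma_z^\xi(k,l)=\sum_{n\geq0}\ \sum_{k=p_0,p_1,\dots,p_n=l}\ \prod_{i=1}^n\hat V(p_i-p_{i-1})\prod_{i=0}^n\Delta(p_i)^{-1}.
\end{equation}
Define
\[ g_z(l)=\Gamma_z^{-\omega_l/2}(0,l),\qquad\mu(z)=zg_z(0)=z\langle1,(\HH_0+z)^{-1}1\rangle . \]
Then $g_z(l)$ is nonincreasing in $z$, while $\mu$ is nondecreasing with values in $(0,1]$. The one-step path gives
\begin{equation}\label{one}
g_z(l)\geq ce^{-R|l|}\qquad(l\neq0,\ |\omega_l|\leq1,\ z\leq1).
\end{equation}

\begin{lemma}\label{lem:chain}
For all $k,l\in\Z^d$, with $y=\xi+\omega_k+\frac12\omega_l$,
\begin{equation}\label{gauge}
\Gamma_z^\xi(k,k+l)\geq g_{z+y^2}(l).
\end{equation}
If $l=l_1+\dots+l_n$ and $(\sum|\omega_{l_i}|)^2\leq z$, then $zg_z(l)\geq\prod_izg_{2z}(l_i)$.
\end{lemma}

\begin{proof}
By translation, the left side of \eqref{gauge} equals $\Gamma_z^{y-\omega_l/2}(0,l)$. By the reflection $p\mapsto l-p$, it also equals $\Gamma_z^{-y-\omega_l/2}(0,l)$. Average the two expansions \eqref{paths}, and bound the mean of the two contributions of each path below by their geometric mean. At a site $p$, the geometric mean of the two values of $\Delta(p)$ is at most their arithmetic mean $(\omega_p-\frac12\omega_l)^2-E_0+z+y^2$. This proves \eqref{gauge}.

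Let $\Gamma=\Gamma_z^{-\omega_l/2}$. Cutting paths at their first visit to $p$ shows that the paths from $k$ to $k'$ through $p$ contribute $\Gamma(k,p)\Gamma(p,k')/\Gamma(p,p)$. Hence $z\Gamma(k,k')\geq z\Gamma(k,p)\cdot z\Gamma(p,k')$. Apply this along the partial sums of the $l_i$, and use \eqref{gauge} for each factor, where $y^2\leq z$.
\end{proof}

The next lemma expresses the amplification due to a small divisor.

\begin{lemma}\label{lem:gain}
If $l\neq0$, $0<z\leq z'$ and $25\,\omega_l^2\leq z\mu(z)^2$, then
\[ z^2g_z(l)\geq c\,\mu(z)^5\,z'^2g_{z'}(l). \]
\end{lemma}

\begin{proof}
By reflection, the compression of $\Gamma_z^{-\omega_l/2}$ to the sites $\{0,l\}$ has the form $\left(\begin{smallmatrix}\gamma&g\\g&\gamma\end{smallmatrix}\right)$, with $0<g=g_z(l)<\gamma\leq1/z$. The off-diagonal entry of its inverse is $-W_z$, where
\[ W_z=\frac g{\gamma^2-g^2}\geq z^2g_z(l). \]
By the Schur complement formula, $W_z$ is the sum \eqref{paths} over the paths from $0$ to $l$ whose interior avoids $\{0,l\}$, with the two endpoint factors $\Delta^{-1}$ omitted. So it is nonincreasing in $z$, and
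\begin{equation}\label{W1}
W:=W_z\geq W_{z'}\geq z'^2g_{z'}(l).
\end{equation}
Write $\mu=\mu(z)$. By \eqref{gauge}, $\gamma\geq g_{2z}(0)\geq\mu/2z$. Either $g\geq\gamma/2$, or $g=W(\gamma^2-g^2)\geq\frac34W\gamma^2$. In both cases
\begin{equation}\label{W2}
zg\geq\tfrac18\mu^2\min(1,W/z).
\end{equation}

It remains to bound $W/z$ from above. From $\HH_{\xi+y}+\HH_{\xi-y}=2\HH_\xi+2y^2$ and $\HH_{\xi-y}\geq0$, we get $\HH_{\xi+y}+z\leq3(\HH_\xi+z)$ for $y^2\leq z$. Thus $\Gamma_z^\xi\leq3\Gamma_z^{\xi+y}$ as quadratic forms. Let $n=\lceil4/\mu\rceil\leq5/\mu$, so that $n^2\omega_l^2\leq z$, and put $\|u\|_*^2=\langle u,\Gamma_z^0u\rangle$. For $0\leq j<n$,
\[ \|e_{jl}-e_{(j+1)l}\|_*^2=\langle e_0-e_l,\Gamma_z^{j\omega_l}(e_0-e_l)\rangle\leq6(\gamma-g)=\frac{6g}{W(\gamma+g)}\leq\frac3W . \]
By the triangle inequality,
\[ \sqrt{\mu/z}=\|e_0\|_*\leq\Big\|\frac1n\sum_{j<n}e_{jl}\Big\|_*+n\sqrt{3/W}\leq\frac1{\sqrt{nz}}+n\sqrt{3/W}. \]
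Hence $W/z\leq300\mu^{-3}$, and so $\min(1,W/z)\geq\mu^3W/(300z)$. Combine this with \eqref{W1} and \eqref{W2}.
\end{proof}

\begin{proposition}\label{prop:mu}
There are arbitrarily small $z>0$ with $\mu(z)<z^{1/6}$.
\end{proposition}

\begin{proof}
Suppose not. Let $j$ be large and put $\pi_j=\delta_jg_{\delta_j}(q_j)\in(0,1]$ and $z'=\delta_j/2$. We have $|\omega_{k_j}|\leq n_j\delta_j+\delta_{j+1}\leq2n_j\delta_j$ and $(3n_j\delta_j)^2\leq z'$. Lemma \ref{lem:chain}, applied to $q_{j+1}=q_j+\dots+q_j+k_j$, and \eqref{one} give
\[ z'g_{z'}(q_{j+1})\geq c\,\delta_je^{-R|k_j|}(\pi_j/2)^{n_j}. \]
Lemma \ref{lem:gain} applies with $l=q_{j+1}$ and $z=\delta_{j+1}$, and yields
\[ \pi_{j+1}\geq c\,\delta_{j+1}^{-1/6}\,\delta_j^2\,e^{-R|k_j|}(\pi_j/2)^{n_j}. \]
As $Q_{j+1}\geq n_jQ_j$, the nonnegative numbers $t_j=-Q_j^{-1}\log\pi_j$ satisfy
\[ t_{j+1}\leq t_j+\frac{\log2}{Q_j}+\frac{R|k_j|+2\ell_j+C}{Q_{j+1}}-\frac{\ell_{j+1}}{6Q_{j+1}} . \]
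By Lemma \ref{lem:freq}, the two middle terms are summable while $\sum\ell_j/Q_j=\infty$. So $t_j\to-\infty$, a contradiction.
\end{proof}

\subsection{Failure of quantitative almost reducibility}

\begin{proof}[Proof of Theorem \ref{thm:an}]
The cocycle $G$ is not uniformly hyperbolic. Otherwise its Green function, which decays exponentially and uniformly in $\theta$, would give a bounded inverse of $\HH_0$ on $L^2(\T^d)$.

Assume (Q), take $B,A,F$ for a small $\e$, and put $K=\e^{-1/80}$. Let $\lambda$ be an eigenvalue of $A$, with unit eigenvector $v$. If $\lambda$ is real, make $A$ upper triangular by a rotation and then conjugate by $\diag(\e^{-1/4},\e^{1/4})$. This turns $A+F$ into $\diag(\lambda,-\lambda)+O(\e^{1/2})$, which is uniformly hyperbolic unless $\lambda=O(\e^{1/2})$. So in all cases $\lambda=i\xi+O(\e^{1/2})$ with $\xi\in\R$.

Put $\nabla=\partial_\omega+i\xi$ and write $Bv=(\varphi,\chi)$. The conjugacy equation gives
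\[ \nabla\varphi=\chi+O(K\e^{1/2}),\qquad\nabla\chi=-(V+E_0)\varphi+O(K\e^{1/2}). \]
Take means over $2\T^d$. The mean of $\partial_\omega(\bar\varphi\chi)$ is zero, so
\[ \int\big(|\chi|^2-(V+E_0)|\varphi|^2\big)=O(K^2\e^{1/2}), \]
and the same holds with $\nabla\varphi$ in place of $\chi$. Since $|\varphi|^2+|\chi|^2\geq cK^{-2}$ and $K^4\e^{1/2}\to0$, it follows that $\int|\varphi|^2\geq cK^{-2}$.

Let $u$ be the root mean square of the moduli of the translates of $\varphi$ by $\{0,2\pi\}^d$. It is a function on $\T^d$ with
\[ 0\leq u\leq CK,\qquad\|u\|_2^2\geq cK^{-2}. \]
By the diamagnetic inequality $|\partial_\omega|\varphi||\leq|\nabla\varphi|$ and the Cauchy-Schwarz inequality, $\int|\partial_\omega u|^2\leq\int|\nabla\varphi|^2$. So, for $z=\e^{1/3}$ and in the sense of quadratic forms,
\[ \langle u,\HH_0u\rangle\leq CK^2\e^{1/2}\leq z\|u\|_2^2 . \]
The Cauchy-Schwarz inequality gives $(\int u)^2\leq g_z(0)\langle u,(\HH_0+z)u\rangle\leq2\mu(z)\|u\|_2^2$. As $\int u\geq c\|u\|_2^2/K$, we obtain
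\[ \mu(z)\geq cK^{-4}=cz^{3/20} \]
for all small $z$. This contradicts Proposition \ref{prop:mu}, because $\frac3{20}<\frac16$.

Finally, a reducible cocycle satisfies (Q). So does a cocycle satisfying Properties 1 to 3 of Theorem \ref{thm:main}: the conjugacy $Z_\e\psi_\e$ and its inverse are $O(\e^{-\zeta})$, the remainder is at most $\e^{1-2\zeta}$, and $\zeta/(1-2\zeta)<\frac1{80}$.
\end{proof}

\end{document}
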